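\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}[thm]{Claim}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\hia}{\mathfrak{hia}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\non}{non}
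\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}

\title[Hereditary interval algebras and one-sided sets]{Hereditary Interval Algebras and One-Sided Sets of Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the linear orders whose interval algebra is hereditary, that is, has only interval algebras as subalgebras. We then study $\hia$, the least size of a $\sigma$-centered interval algebra which is not hereditary. We prove that $\max\{\fb,\fs\}\le\hia\le\max\{\fb,\non(\mathcal E)\}$ and that, for prescribed regular values of $\fb\le\non(\mathcal M)\le\fd$, the cardinal $\hia$ can be any cardinal of uncountable cofinality between $\fb$ and $\non(\mathcal M)$. This solves both problems of M.~Hru\v{s}\'ak, C.~A.~Mart\'inez-Ranero and U.~A.~Ramos-Garc\'ia. We also construct, in ZFC, a hereditary interval algebra of size $\hia$, and show that consistently there is no larger one although $\hia<\fc$.
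\end{abstract}
\maketitle

\section{Introduction}

A Boolean algebra generated by a chain is called an \emph{interval algebra}, and it is \emph{hereditary} if each of its subalgebras is again generated by a chain. For $L\subseteq\rr$ let $B(L)$ be the algebra of subsets of $\rr$ generated by the rays $(-\infty,a)$, $a\in L$. Up to isomorphism, these are exactly the $\sigma$-centered interval algebras. By a theorem of M.~Bekkali and S.~Todor\v{c}evi\'c \cite{BeTo} (see also \cite{AZ}), every hereditary interval algebra is among them. On the other hand, $B(\rr)$ is not hereditary (see \cite{NPT}).

\medskip

Following M.~Hru\v{s}\'ak, C.~A.~Mart\'inez-Ranero and U.~A.~Ramos-Garc\'ia \cite{HMR}, let $\hia$ be the least size of a $\sigma$-centered interval algebra which is not hereditary. The inequality $\fb\le\hia$ comes from \cite{BeTo}, and the following was proved in \cite{HMR}.

\begin{thm}[\cite{HMR}]\label{old}
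In ZFC, $\hia\le\min\{\fd,\non(\mathcal M)\}$, and some hereditary interval algebra has size $\aleph_1$. Any uncountable regular value of $\hia$ is consistent with $\fb=\aleph_1$.
\end{thm}

That paper ends with two problems.

\begin{ques}[{\cite[Problems 6.1 and 6.2]{HMR}}]\label{question}
Does $\hia$ equal $\min\{\fd,\non(\mathcal M)\}$? Is there a provable inequality between $\hia$ and the splitting number $\fs$?
\end{ques}

We answer the first question negatively and the second positively, and we strengthen each part of Theorem \ref{old}. Our starting point is a description of all hereditary interval algebras, which uses the following notions.

\begin{defn}
A set $F\subseteq\rr$ \emph{straddles} a point $d$ if it meets both $(d-\varepsilon,d)$ and $(d,d+\varepsilon)$ for every $\varepsilon>0$. For countable $D\subseteq\rr$, let $\I_D$ be the $\sigma$-ideal generated by the sets which straddle no point of $D$.

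For $L\subseteq\rr$ and a (weakly) monotone $f\colon L\to\rr$, let $D(f)$ be the countable set of values taken more than once by $f$. We call $L$ \emph{one-sided} if $f[L]\in\I_{D(f)}$ for every monotone $f\colon L\to\rr$.
\end{defn}

We can now state our results. As usual, $\mathcal E$ is the $\sigma$-ideal generated by the closed null sets. Both $\fb$ and $\non(\mathcal E)$ are at most $\non(\mathcal M)$.

\begin{thm}\label{main1}
For $L\subseteq\rr$, the algebra $B(L)$ is hereditary if and only if $L$ is one-sided.
\end{thm}

\begin{thm}\label{main2}
The cardinal $\hia$ has uncountable cofinality, and
\[\max\{\fb,\fs\}\le\hia\le\max\{\fb,\non(\mathcal E)\}.\]
\end{thm}

\begin{thm}\label{main3}
Assume GCH. Let $\kappa\le\nu\le\chi$ be uncountable regular cardinals, and let $\lambda$ be any cardinal of uncountable cofinality with $\kappa\le\lambda\le\nu$. Then some cofinality preserving extension satisfies
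\[\fp=\fs=\fb=\kappa,\qquad \hia=\lambda,\qquad \non(\mathcal M)=\nu,\qquad \fd=\fc=\chi.\]
\end{thm}

By Theorem \ref{main2}, no other value of $\lambda$ is possible. In particular, it is consistent that $\max\{\fb,\fs\}<\hia<\min\{\fd,\non(\mathcal M)\}$, and $\hia$ can be singular, even of cofinality less than $\fp$.

\begin{thm}\label{main4}
ZFC proves that some hereditary interval algebra has size $\hia$. In the Sacks model every hereditary interval algebra has size at most $\aleph_1=\hia<\fc$, while in the Cohen model there is one of size $\fc>\hia$.
\end{thm}

One point of \cite{HMR}, which we cite in its arXiv version, needs a correction. When $\hia$ is translated there to the Cantor set by means of ``adequate'' sets, the pairs $s0^\infty,s1^\infty$ are used in place of the pairs $s01^\infty,s10^\infty$. We show in Proposition \ref{btwo} that the resulting formula \cite[Theorem 1.5]{HMR}, and the inequality $\hia\le\fb_2$ derived from it, consistently fail. Corollary \ref{formula} gives the correct translation. Our proofs use several ideas from \cite{HMR}, but none of its results.

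\medskip

The two directions of Theorem \ref{main1} are proved in Sections 2 and 3. Section 4 contains the proofs of Theorems \ref{main2} and \ref{main3}, and Section 5 that of Theorem \ref{main4}. Section 6 lists two remaining problems.

\medskip

We refer to \cite[Section 15]{Ko} for interval algebras, to \cite{BJ,Bl} for cardinal invariants, and to \cite{Ku} for forcing. Concatenation of sequences is written as juxtaposition. In a Boolean algebra, $a$ \emph{splits} $b$ if $b\cap a$ and $b\setminus a$ are both nonzero.

\section{A necessary condition for being hereditary.}

In this section we show that $L$ is one-sided whenever $B(L)$ is hereditary. We first collect some facts needed in both directions.

\medskip

Each $B(L)$ is $\sigma$-centered, as its nonzero elements contain rationals. If the nonzero elements of an algebra $A$ are covered by ultrafilters $u_n$ $(n\in\omega)$, then $a\mapsto\sum\{2^{-n}\colon a\in u_n\}$ is strictly increasing, so every chain in $A$ embeds in $\rr$. An algebra generated by a chain omitting $0$ and $1$ is determined by the order type of that chain. This is why every $\sigma$-centered interval algebra is isomorphic to some $B(L)$.

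A set of reals and its closure straddle the same points. Hence $\I_D$ is generated by closed sets, and it consists of meager sets if $D$ is dense. It contains all countable sets, and intersecting covers shows that $\I_{D\cup D'}=\I_D\cap\I_{D'}$.

\begin{lem}\label{intervals}
Let $(d_k)$ be a finite or infinite sequence of reals, possibly with repetitions, and let $D$ be its range. Then $X\in\I_D$ if and only if there are nonempty open intervals $J_k$ such that $d_k$ is an endpoint of $J_k$ and each point of $X$ belongs to $J_k$ for only finitely many $k$.
\end{lem}

\begin{proof}
Given such intervals, the sets $\rr\setminus\bigcup_{k\ge n}J_k$ cover $X$. Each of them straddles only finitely many points of $D$, and can be cut at these points into finitely many sets which straddle none.

Conversely, cover $X\cup D$ by closed sets $F_n$ which straddle no point of $D$. Let $n(k)$ be least with $d_k\in F_{n(k)}$. Choose $J_k$ with endpoint $d_k$, of length less than $2^{-k}$, and disjoint from $F_0\cup\dots\cup F_{n(k)}$. Let $x\in X$, and let $n$ be least with $x\in F_n$. If $x\in J_k$, then $n(k)<n$, so $x$ is within $2^{-k}$ of the closed set $\bigcup_{m<n}F_m$. Since $x$ is not in this set, there are only finitely many such $k$.
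\end{proof}

A \emph{cut} of a chain is a partition $(C^-,C^+)$ of it into a nonempty initial segment and a nonempty final segment. It is a \emph{gap} if $C^-$ has no maximum and $C^+$ has no minimum. For a chain in a Boolean algebra, a nonzero element $W$ \emph{lies in} the cut if $W\subseteq c'\setminus c$ for all $c\in C^-$ and $c'\in C^+$. The next lemma rests on the decomposition of a chain by rational frames (see \cite{BeBo} and \cite[Section 5]{HMR}).

\begin{lem}\label{frames}
Let $L\subseteq\rr$. Every chain $C\subseteq B(L)$ can be partitioned into countably many pieces $S$, each carrying finitely many strictly monotone maps $a_i\colon S\to L$, with the following property. Suppose that $W\in B(L)$ lies in a gap $(S^-,S^+)$ of $S$. Then there are an index $i$ and points $u<v$ of $L$ such that $[u,v)\subseteq W$ and, for all $c\in S^-$ and $c'\in S^+$, the open interval with endpoints $a_i(c)$ and $a_i(c')$ contains $u$ and $v$ and is included in $c'\setminus c$.
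\end{lem}

\begin{proof}
The characteristic function of $c\in C$ has finitely many discontinuities $a_1(c)<\dots<a_n(c)$, all in $L$. Choose rationals
\[q_0<a_1(c)<q_1<\dots<a_n(c)<q_n,\]
and partition $C$ according to $(q_0,\dots,q_n)$ and to whether $q_0\in c$. On each piece the maps $a_i$ are monotone, and for $c\subseteq c'$ the set $c'\setminus c$ is the union of the half-open intervals between $a_i(c)$ and $a_i(c')$. The fibers of $a_i$ are convex and $C$ embeds in $\rr$, so only countably many fibers have more than one point. After a further countable partition, each $a_i$ is therefore constant or strictly monotone on each piece $S$. We keep the strictly monotone ones.

If $W$ lies in a gap of $S$, it includes an interval $[u,v)$ with $u<v$ in $L$. This interval contains no $q_j$, so it is included in a single $(q_{i-1},q_i)$. Hence $u$ and $v$ are weakly between $a_i(c)$ and $a_i(c')$ for all $c\in S^-$, $c'\in S^+$. In particular $a_i$ is not constant, so it is strictly monotone. As $(S^-,S^+)$ is a gap, $u$ and $v$ are then strictly between these values.
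\end{proof}

The subalgebra in the next proof is modelled on the quotient spaces of \cite{NPT} and \cite[Proposition 2.6]{HMR}.

\begin{prop}\label{necessity}
If $B(L)$ is hereditary, then $L$ is one-sided.
\end{prop}

\begin{proof}
Let $f\colon L\to\rr$ be monotone. Replacing $f$ by $-f$ if necessary, assume that it is nondecreasing. Put $D=D(f)$ and $X=f[L]\setminus D$. For $x\in X$ let $c_x=(-\infty,f^{-1}(x))$. For $d\in D$ choose $u_d<v_d$ in $f^{-1}(d)$ and let $W_d=[u_d,v_d)$. Let $A$ be the subalgebra generated by all these sets. The $W_d$ are pairwise disjoint, $W_d\subseteq c_x$ if $d<x$, and $W_d\cap c_x=\emptyset$ if $x<d$. Thus each $W_d$ is an atom of $A$.

For $x<d<y$, with $x,y\in X$ and $d\in D$, put $b^d_{xy}=(c_y\setminus c_x)\setminus W_d$. Observe that
\begin{equation}\label{nosplit}
\text{no fixed $a\in A$ splits $b^d_{xy}$ for $x,y$ arbitrarily close to $d$.}
\end{equation}
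Indeed, this is clear for the generators, and it is preserved by Boolean operations.

By hypothesis we may identify $A$ with $B(L')$ for some $L'\subseteq\rr$. Apply Lemma \ref{frames} in $B(L')$ to the chain $\{c_x\colon x\in X\}$. It suffices to show that, for each piece $S$, the set $X_S=\{x\colon c_x\in S\}$ straddles no $d\in D$. Otherwise $W_d$ lies in a gap of $S$. Take $u<v$ in $L'$ as in the lemma. Since $W_d$ is an atom, it equals $[u,v)$. Then $(-\infty,u)\in B(L')$ splits $b^d_{xy}$ for all $x<d<y$ with $x,y\in X_S$, contrary to \eqref{nosplit}.
\end{proof}

\section{Sufficiency of the condition.}

We now prove the converse of Proposition \ref{necessity}. As in \cite{BeTo} and \cite[Section 3]{HMR}, a generating chain is built in $\omega$ steps, each of which moves certain side pieces to nearby positions in a chain. We need the following form of the representation of subalgebras by pseudotrees.

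\begin{thm}[Heindorf \cite{He}]\label{laminar}
Every subalgebra of an interval algebra is generated by a set in which any two elements are comparable or disjoint.
\end{thm}

Fix a one-sided set $L\subseteq\rr$. The hypothesis on $L$ is used only in the next lemma.

\begin{lem}\label{anchors}
Let $C\subseteq B(L)$ be a chain with a minimum and a maximum. Let $(C_k^-,C_k^+)$ be a finite or infinite sequence of cuts of $C$, not necessarily distinct, and suppose that some $W_k\in B(L)$ lies in the $k$-th cut. Then there are $c_k\in C$ such that each $c\in C$ belongs to
\[I_k=\{c\in C_k^-\colon c_k<c\}\cup\{c\in C_k^+\colon c<c_k\}\]
for only finitely many $k$.
\end{lem}

\begin{proof}
If the $k$-th cut is not a gap, let $c_k$ be $\max C_k^-$ or $\min C_k^+$, so that $I_k=\emptyset$. We may thus assume that all the cuts are gaps.

Embed $C$ in $\rr$. The intervals $[\sup C_k^-,\inf C_k^+]$ miss $C$, and any two are equal or disjoint. Collapsing each to a point gives a separable, Dedekind complete, dense order without endpoints, that is, a copy of $\rr$. We obtain a bounded strictly increasing $h\colon C\to\rr$ and reals $d_k=\sup h[C_k^-]=\inf h[C_k^+]$. Let $D$ be the set of the $d_k$.

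We claim that $h[C]\in\I_D$. Let $S$ be a piece given by Lemma \ref{frames}. For each of its maps $a_i$, define a monotone $f_i\colon L\to\rr$ by
\[f_i(u)=\sup\{h(c)\colon c\in S,\ a_i(c)\le u\}\]
if $a_i$ is increasing, and by the same formula with $a_i(c)\ge u$ otherwise. Here $\sup\emptyset=\min h[C]$. Since $f_i(a_i(c))=h(c)$ and $L$ is one-sided, $h[S]\in\I_{D(f_i)}$. Hence $h[S]\in\I_{D'}$, where $D'$ is the finite union $\bigcup_iD(f_i)$.

If $h[S]$ straddles $d_k$, then $W_k$ lies in a gap of $S$. For $i,u,v$ as in Lemma \ref{frames} we get $f_i(u)=f_i(v)=d_k$, so $d_k\in D'$. Thus $h[S]$ straddles no point of $D\setminus D'$, and $h[S]\in\I_D$. This proves the claim.

Take intervals $J_k$ for $h[C]$ as in Lemma \ref{intervals}, and choose $c_k\in C$ with $h(c_k)\in J_k$. Then $h[I_k]\subseteq J_k$, which gives the conclusion.
\end{proof}

Let $A$ be a subalgebra of $B(L)$, viewed as the clopen algebra of its Stone space $Z$. Let $T\subseteq A\setminus\{\emptyset\}$ be a generating set as in Theorem \ref{laminar}. Write $T=\bigcup_nT_n$ with each $T_n$ centered, and hence a chain. By a \emph{jump} of a chain $E\subseteq A$ we mean a set $e'\setminus e$, where $e\subsetneq e'$ are consecutive members of $E$.

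\begin{lem}\label{step}
Let $W\in A$ be nonempty and let $n\in\omega$. There are a chain $E\subseteq A$ with minimum $\emptyset$ and maximum $W$, and a family $\mathcal W$ of jumps of $E$, such that:
\begin{enumerate}
\item two distinct points of $W$ which are not separated by $E$ belong to the same member of $\mathcal W$;
\item no member of $T_n$ splits a member of $\mathcal W$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T'$ consist of $W$ and the nonempty sets $t\cap W$, $t\in T$. It separates the points of $W$, and any two of its members are comparable or disjoint. Let $C'$ be a maximal chain in $T'$ containing the nonempty traces of the members of $T_n$, and put $C=C'\cup\{\emptyset\}$. Each $t\in T'\setminus C'$ is disjoint from some member of $C'$. So it includes no member of $C'$, and therefore no member of $C$ splits it.

The family $T'\setminus C'$ is a countable union of chains, each having a countable cofinal subset. Its union is thus the union of countably many of its members. Making these disjoint, we write it as a disjoint union of nonempty clopen sets $W_k$, indexed by a set of positive integers, none of which is split by a member of $C$. Each $W_k$ lies in a cut $(C_k^-,C_k^+)$ of $C$, and $C$ separates the points of $Y=W\setminus\bigcup_kW_k$.

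Take $c_k$ and $I_k$ from Lemma \ref{anchors}. Order $C\times\zz$ lexicographically. Let $w_k=(c_k,k)$ if $c_k\in C_k^-$, and $w_k=(c_k,-k)$ if $c_k\in C_k^+$. For $w=(c,j)\in C\times\zz$ put
\[e_w=(c\cap Y)\cup\bigcup\{W_k\colon w_k\le w\}.\]
These sets increase with $w$. If $k>|j|$ and $c\notin I_k$, then $w_k\le w$ holds exactly when $c\in C_k^+$, that is, when $W_k\subseteq c$. So $e_w$ differs from $c$ by finitely many of the $W_k$, and $e_w\in A$.

Let $E$ consist of $\emptyset$, $W$ and the sets $e_w$, and let $\mathcal W$ consist of the $W_k$. If $w$ is the immediate predecessor of $w_k$, then $W_k=e_{w_k}\setminus e_w$, so $W_k$ is a jump of $E$. As $E$ also separates the points of $Y$, (1) holds. Condition (2) follows from the choice of $C'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
It remains to find a chain generating $A$. Start with $E_0=\{\emptyset,Z\}$ and $\mathcal W_0=\{Z\}$. Given a chain $E_n$ and a family $\mathcal W_n$ of its jumps, apply Lemma \ref{step} to $n$ and to each $W=e'\setminus e\in\mathcal W_n$, obtaining $E_W$ and $\mathcal W_W$. Insert the sets $e\cup g$, $g\in E_W$, between $e$ and $e'$. This gives a chain $E_{n+1}$, and $\mathcal W_{n+1}=\bigcup_W\mathcal W_W$ is a family of its jumps.

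By induction, two distinct points not separated by $E_{n+1}$ belong to the same member of $\mathcal W_{n+1}$, so they are not separated by $T_n$. Hence the chain $\bigcup_nE_n$ separates the points of $Z$, and therefore generates $A$.
\end{proof}

For $s\in2^{<\omega}$, call the points $s01^\infty$ and $s10^\infty$ of $2^\omega$ \emph{twins}. These are the pairs identified by the binary expansion map $\varphi\colon2^\omega\to[0,1]$. A set is \emph{twin-free} if it contains no such pair. Let $\J$ be the $\sigma$-ideal generated by the closed twin-free sets. The first equality below is, in essence, the equality $\hia=\mu$ of \cite[Sections 2 and 3]{HMR}.

\begin{cor}\label{formula}
$\hia=\non(\I_\qq)=\non(\J)$. Every set of reals of size less than $\hia$ belongs to $\I_D$ for every countable $D$.
\end{cor}

\begin{proof}
Any countable $D$ is carried into $\qq$ by an increasing homeomorphism of $\rr$. So the sets of size less than $\non(\I_\qq)$ belong to every $\I_D$, and Theorem \ref{main1} gives $\hia\ge\non(\I_\qq)$. If $X\notin\I_\qq$, the lexicographic order $(X\times\{0\})\cup(\qq\times2)$ embeds in $\rr$, and the first projection shows that it is not one-sided. Hence $\hia\le|X|$.

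Let $D$ be the set of dyadic rationals in $(0,1)$. If $K$ is closed and twin-free, then $\varphi[K]$ straddles no point of $D$. If $F$ straddles no point of $D$, then the closure of $\varphi^{-1}[F\setminus D]$ is twin-free. Therefore $X\in\J$ if and only if $\varphi[X]\in\I_D$. Since $((0,1),D)$ is order isomorphic to $(\rr,\qq)$, we get $\non(\J)=\non(\I_\qq)$.
\end{proof}

\section{The possible values of the hereditary interval number.}

In this section we work with the ideal $\J$, and identify subsets of $\omega$ with elements of $2^\omega$. We begin with the bounds provable in ZFC.

\begin{proof}[Proof of Theorem \ref{main2}]
As the uniformity of a $\sigma$-ideal containing the singletons, $\hia$ has uncountable cofinality. A set of fewer than $\fb$ infinite subsets of $\omega$ is covered by countably many compact subsets of $[\omega]^\omega$, and these are twin-free. This recovers $\fb\le\hia$.

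For $A\in[\omega]^\omega$, $l\in\omega$ and $e\in2$, let
\[K(A,l,e)=\{x\in2^\omega\colon x(n)=e\text{ for all }n\in A\setminus l\}.\]
This closed set is twin-free, because twins differ at all but finitely many places. If no member of $X$ splits $A$, then $X\subseteq\bigcup_{l,e}K(A,l,e)$. Hence $\fs\le\hia$.

For the upper bound, let $B\subseteq\omega^\omega$ be unbounded and let $Z\subseteq2^\omega$ be outside $\mathcal E$. For $z\in2^{\le\omega}$ and $m\in\omega^{\le\omega}$ of the same length, let $x(z,m)$ be the concatenation of the words $z(n)(1-z(n))^{m(n)}$. We show that $\{x(z,m)\colon z\in Z,\ m\in B\}\notin\J$.

Suppose that closed twin-free sets $K_j$ cover this set. For each $j$ and $s\in2^{<\omega}$, choose $e=e_j(s)\in2$ and $N=N_j(s)$ such that no member of $K_j$ extends $se(1-e)^N$. For $v\in\omega^n$ put
\[g(v)=\max\{N_j(x(u,v))\colon j\le n,\ u\in2^n\}.\]
The set of $m$ with $m(n)<g(m\res n)$ for almost all $n$ is $\sigma$-compact, hence bounded. So for some $m\in B$ the set $A=\{n\colon m(n)\ge g(m\res n)\}$ is infinite. If $x(z,m)\in K_j$, then
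\[z(n)\ne e_j(x(z\res n,m\res n))\quad\text{for all }n\in A\setminus j.\]
For each $j$ this condition defines a closed null set of $z$'s. Thus $Z\in\mathcal E$, a contradiction.
\end{proof}

We turn to Theorem \ref{main3}. The proof uses the method of ultrafilter limits of M.~Goldstern, D.~A.~Mej\'ia and S.~Shelah \cite{GMS}. The idea of exploiting pieces of a poset which are closed under such limits is due to T.~Yamazoe \cite{Ya}, who applied it to the evasion number. We prove everything that we need from these methods.

\medskip

Let $\MM$ be the set of pairs $(U,F)$, where $U\subseteq2^\omega$ is clopen and $F\subseteq U$ is finite. Put $(U',F')\le(U,F)$ if $U'\subseteq U$ and $F'\supseteq F$. For $X\subseteq2^\omega$, let $\Sf_X$ be the suborder of those $(U,F)$ for which $F$ is a twin-free subset of $X$. In either poset, the first coordinates of a generic filter intersect in a closed set which includes all its second coordinates. By density, this \emph{generic set} is nowhere dense, and for $\Sf_X$ it is twin-free.

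We cover each poset by countably many centered sets, called \emph{colours}. Let $\Theta$ be the countable set of points which have a twin.
\begin{itemize}
\item A colour of $\MM$ is given by a clopen $U$ and $k\in\omega$. It consists of all $(U,\{x_1,\dots,x_k\})$ with $x_i\in U$, repetitions allowed. Here we put $E=\emptyset$.
\item A colour of $\Sf_X$ is given by a clopen $U$, a finite twin-free $E\subseteq U\cap\Theta$, and clopen sets $U_1,\dots,U_k\subseteq U$ such that $\varphi[E],\varphi[U_1],\dots,\varphi[U_k]$ are pairwise disjoint. It consists of all $(U,E\cup\{x_1,\dots,x_k\})\in\Sf_X$ with $x_i\in U_i\setminus\Theta$.
\end{itemize}
We call $x_1,\dots,x_k$ the \emph{moving points}. For an ultrafilter $\U$ on $\omega$ and a sequence of conditions of one colour, with moving points $x_i^n$, the \emph{$\U$-limit} of the sequence is
\[\bigl(U,\ E\cup\{\textstyle\lim_\U x_1^n,\dots,\lim_\U x_k^n\}\bigr).\]

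\begin{lem}\label{limits}
In $\MM$, the limit is a condition of the same colour. In $\Sf_X$, it is a condition provided that the points $\lim_\U x_i^n$ belong to $X$. In either poset, if $r$ extends the limits of finitely many such sequences, then for $\U$-almost all $n$ the condition $r$ and the $n$-th terms of these sequences have a common extension.
\end{lem}

\begin{proof}
The first two assertions hold because $U$ and the $U_i$ are closed. Let $r=(U',F')$. For $\U$-almost all $n$, the moving points of all the $n$-th terms belong to the open set $U'$. Add them to $F'$. In the case of $\Sf_X$ these points have no twins, so the result is a condition.
\end{proof}

\subsection*{The iteration}
Fix $\kappa,\lambda,\nu,\chi$ as in Theorem \ref{main3}. First add $\chi$ Cohen subsets of $\omega_1$ with countable conditions. This preserves cofinalities and gives a model $V$ in which CH holds, $\chi^{<\chi}=\chi\le2^{\aleph_1}$, and $\theta^{\aleph_0}=\theta$ whenever $\cf\theta>\omega$. Let $\delta$ be the ordinal product $\chi\cdot\nu$. Since $\aleph_1^{\aleph_0}=\aleph_1$ and $|\delta|\le2^{\aleph_1}$, the Engelking--Kar{\l}owicz theorem \cite{EK} gives a set $H\subseteq\omega^\delta$ of size $\aleph_1$ such that every countable partial function from $\delta$ to $\omega$ extends to a member of $H$.

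Over $V$ we build a finite support iteration $(\PP_\alpha,\dot Q_\alpha\colon\alpha<\delta)$ of $\sigma$-centered posets. At the same time we choose $\PP_\alpha$-names $\dot\U^h_\alpha$ $(h\in H,\ \alpha\le\delta)$ for nonprincipal ultrafilters on $\omega$, increasing with $\alpha$. There are three kinds of coordinates.
\begin{itemize}
\item At a \emph{small} coordinate, $\dot Q_\alpha$ is a poset on a set from $V$ of size less than $\kappa$, with a named cover by countably many centered colours. Each $\xi<\chi$ is small: there $\dot Q_\xi=2^{<\omega}$, the colours are the singletons, and the Cohen real added is called $c_\xi$.
\item At an \emph{$\MM$-coordinate}, $\dot Q_\alpha$ is the poset $\MM$ of the extension by $\PP_\alpha$.
\item At an \emph{$\Sf$-coordinate} we are given a set $\mathcal Y\in V$ of $\PP_\alpha$-names for elements of $2^\omega$, whose size $\theta$ is less than $\lambda$ and has uncountable cofinality. Enlarge it to a set $\mathcal X_\alpha$ of such names which contains a name for the $\dot\U^h_\alpha$-limit of $(\dot x_n)$ whenever $h\in H$ and $(\dot x_n)\in V$ is a sequence in $\mathcal X_\alpha$. As $\theta^{\aleph_0}=\theta$, we can keep $|\mathcal X_\alpha|=\theta$. Then $\dot Q_\alpha$ is $\Sf_X$, where $X$ is the set of values of the names in $\mathcal X_\alpha$.
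\end{itemize}
Each $\PP_\alpha$ is ccc and has a dense subset of size at most $\chi$. So by bookkeeping we can arrange that, for $0<\rho<\nu$, the block $[\chi\cdot\rho,\chi\cdot(\rho+1))$ contains:
\begin{itemize}
\item a small coordinate for each nice $\PP_{\chi\cdot\rho}$-name for a $\sigma$-centered order on an ordinal less than $\kappa$;
\item infinitely many $\MM$-coordinates;
\item infinitely many $\Sf$-coordinates for each $\mathcal Y$ as above which consists of nice $\PP_{\chi\cdot\rho}$-names.
\end{itemize}

Number the colours at each coordinate by integers. A \emph{determined condition} is a condition $p$ together with the following data for each $\alpha\in\dom p$, which $p\res\alpha$ forces to describe $p(\alpha)$: a colour, and in addition
\begin{itemize}
\item the value $p(\alpha)$ itself, if $\alpha$ is small;
\item names for the moving points otherwise, taken from $\mathcal X_\alpha$ if $\alpha$ is an $\Sf$-coordinate.
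\end{itemize}
The usual induction shows that determined conditions are dense. Since colours are centered, an induction on coordinates also gives the following.

\begin{itemize}
\item[(C)] Let $p_1,\dots,p_l$ be conditions. Suppose that for each $\alpha\ge\beta$ belonging to more than one of their domains, there is a colour which each $p_i\res\alpha$ with $\alpha\in\dom p_i$ forces to contain $p_i(\alpha)$. Then any common extension of the $p_i\res\beta$ in $\PP_\beta$ can be prolonged to a common extension of the $p_i$.
\end{itemize}

A sequence $\bar p=(p_n\colon n\in\omega)\in V$ of determined conditions is \emph{uniform} if the domains form a $\Delta$-system and, on the root, the colours and the values at small coordinates do not depend on $n$. It \emph{follows} $h\in H$ if the colour of $p_n$ at $\alpha$ is $h(\alpha)$ for all $n$ and all $\alpha\in\dom p_n$. By the choice of $H$, every uniform sequence follows some $h$.

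If $\bar p$ follows $h$, define a function $\lim_h\bar p$ on the root. At a small coordinate it takes the common value. At any other coordinate $\alpha$ it is the name for the $\dot\U^h_\alpha$-limit formed from the given colour and names. Let $\dot A(\bar p)$ name the set $\{n\colon p_n\in\dot G\}$.

\begin{lem}\label{ultrafilters}
The names $\dot\U^h_\alpha$ can be chosen so that, for every uniform $\bar p$ in $\PP_\alpha$ following $h$, $\lim_h\bar p$ is a condition which forces $\dot A(\bar p)\in\dot\U^h_\alpha$.
\end{lem}

\begin{proof}
Start with any nonprincipal ultrafilter. At each later stage we check that the limits are conditions, and that the earlier ultrafilters together with the sets $\dot A(\bar p)$ for which $\lim_h\bar p\in\dot G$ are forced to have the finite intersection property. We then extend this family to an ultrafilter. Note that the restrictions $\bar p\res\beta$ are uniform, and that $\lim_h(\bar p\res\beta)=(\lim_h\bar p)\res\beta$.

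\medskip
\textbf{Case 1:} The stage is $\alpha+1$. Work in $V[G_\alpha]$, and consider the sequences $\bar p$ with $\lim_h(\bar p\res\alpha)\in G_\alpha$. For each of them, $p_n\res\alpha\in G_\alpha$ for $\U^h_\alpha$-almost all $n$. If $\alpha$ is in the root, the data therefore describe $p_n(\alpha)$ correctly for almost all $n$. By Lemma \ref{limits} and the closure of $\mathcal X_\alpha$, the limit at $\alpha$ is a condition. If $\alpha$ is not in the root, it belongs to at most one $\dom p_n$.

Take $B\in\U^h_\alpha$, finitely many such sequences $\bar p^{\,i}$, and $r\in Q_\alpha$ below those of their limits at $\alpha$ which are defined. There is $n\in B$ such that all $p^i_n\res\alpha$ are in $G_\alpha$, and such that $r$ and those $p^i_n(\alpha)$ which are defined have a common extension. This is trivial if $\alpha$ is small, and follows from Lemma \ref{limits} otherwise. The common extension forces $n\in B\cap\bigcap_i\dot A(\bar p^{\,i})$, as required.

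\medskip
\textbf{Case 2:} The stage $\alpha$ is a limit. The limits are conditions because roots are finite. Suppose that $r\in\PP_\alpha$ extends finitely many $\lim_h\bar p^{\,i}$, and that $\dot B$ is a $\PP_\beta$-name for a member of $\dot\U^h_\beta$, where $\beta<\alpha$. Increasing $\beta$, assume that it includes $\dom r$ and all the roots. Then $r$ forces $\dot B\cap\bigcap_i\dot A(\bar p^{\,i}\res\beta)\ne\emptyset$. So there are $n$ and $r'\le r$ in $\PP_\beta$ such that $r'$ forces $n\in\dot B$ and extends every $p^i_n\res\beta$. All the sequences follow $h$, so by (C) we can prolong $r'$ to a common extension of the $p^i_n$.
\end{proof}

This completes the construction. The next lemma is the main step of the proof.

\begin{lem}\label{cohen}
In the extension by $\PP_\delta$, let $K\subseteq2^\omega$ be closed.
\begin{enumerate}
\item If $K$ contains $\kappa$ many of the $c_\xi$, then it contains a sequence which is eventually $0$ and a sequence which is eventually $1$.
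\item If $K$ contains $\lambda$ many of the $c_\xi$, then it contains a pair of twins.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta$ be $\kappa$ or $\lambda$, and let $p$ force that the closed set $\dot K$ contains $\theta$ many of the $\dot c_\xi$. In $V$ there are $S\subseteq\chi$ of size $\theta$ and determined $p_\xi\le p$ $(\xi\in S)$ such that $\xi\in\dom p_\xi$ and $p_\xi\Vdash\dot c_\xi\in\dot K$. Since $\cf\theta>\omega$, we may assume that all $p_\xi(\xi)$ equal the same $t\in2^{<\omega}$.

Call a sequence of distinct $\xi_n\in S$ \emph{good} if $(p_{\xi_n})$ is uniform and no $\xi_n$ is in its root. Given a good sequence and $z\in2^\omega\cap V$ extending $t$, strengthen $p_{\xi_n}(\xi_n)$ to $z\res(|t|+n)$. The new sequence is uniform, with the same root and the same data there, and it follows some $h\in H$. By Lemma \ref{ultrafilters}, its limit forces that infinitely many of its terms belong to $\dot G$. Hence this limit forces $p\in\dot G$ and, as $\dot K$ is closed, $z\in\dot K$.

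\medskip
(1) On a finite root there are fewer than $\kappa$ possibilities for the colours and the small values. So the $\Delta$-system lemma gives a good sequence. For either $e\in2$, taking $z=te^\infty$ shows that $p$ cannot force that $\dot K$ has no member which is eventually $e$.

\medskip
(2) We first find two good sequences, with roots $R_0$ and $R_1$, such that:
\begin{itemize}
\item[(a)] the two sequences have the same colours on $R_0\cap R_1$;
\item[(b)] along each sequence, the data at the $\Sf$-coordinates in $R_0\cap R_1$ are constant.
\end{itemize}

If $\lambda$ is regular, take a $\Delta$-system of size $\lambda$. Since $\kappa\le\lambda$ and $|\mathcal X_\alpha|<\lambda$, we can make the colours, the small values and the names at $\Sf$-coordinates constant on its root. Choose both sequences from this system.

If $\lambda$ is singular, let $(\theta_i\colon i<\cf\lambda)$ be an increasing sequence of regular cardinals above $\kappa$ with supremum $\lambda$. For each $i$, choose $S_i\subseteq S$ of size $\theta_i$ which gives a $\Delta$-system, with constant colours and small values on its root $R^i$. As $\cf\lambda$ is regular and uncountable, there is a cofinal set of indices $i$ on which the $R^i$ form a $\Delta$-system with root $R$, and on which the colours on $R$ do not depend on $i$. Choose two of these indices so large that $\theta_i>|\mathcal X_\alpha|$ for every $\Sf$-coordinate $\alpha\in R$. Each of the two sets $S_i$ contains a good sequence with constant data at these coordinates. These sequences satisfy (a) and (b).

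Now apply the construction above to the first sequence with $z=t01^\infty$, and to the second with $z=t10^\infty$. Call the resulting limits $q_0$ and $q_1$. For $\alpha\in R_0\cap R_1$ and $e\in2$, the condition $q_e\res\alpha$ forces that $q_e(\alpha)$ has the colour given by (a). At an $\MM$-coordinate this holds by Lemma \ref{limits}, and at the other coordinates it holds because we take the limit of a constant sequence. By (C), $q_0$ and $q_1$ have a common extension. It forces that $p\in\dot G$ and that both twins belong to $\dot K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Work in the extension by $\PP_\delta$. Counting names gives $\fc\le\chi$. Since $\cf\delta=\nu$, fewer than $\nu$ nice names for reals are always $\PP_{\chi\cdot\rho}$-names for a single $\rho<\nu$. The small coordinates give Martin's axiom for $\sigma$-centered posets and fewer than $\kappa$ dense sets. So $\kappa\le\fp\le\min\{\fb,\fs\}$.

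By Lemma \ref{cohen}(1), each set $K(A,l,e)$ contains fewer than $\kappa$ of the $c_\xi$. Hence $\{c_\xi\colon\xi<\kappa\}$ is a splitting family. For $g\in\omega^\omega$, the same lemma applies to the compact set of infinite subsets of $\omega$ whose increasing enumeration is everywhere below $g$. It follows that each function eventually dominates the enumerations of fewer than $\kappa$ of the $c_\xi$. Thus $\fp=\fs=\fb=\kappa$ and $\fd=\fc=\chi$.

Let $\dot y$ be a $\PP_{\chi\cdot\rho}$-name for an element of $2^\omega$, where $\rho>0$. Any condition omits an $\MM$-coordinate of the $\rho$-th block from its domain, and can be extended there by $(2^\omega,\{\dot y\})$. The same is true for any fixed countably infinite set of these coordinates. So countably many generic sets cover all the reals added by $\PP_{\chi\cdot\rho}$, and $\non(\mathcal M)\ge\nu$. Equality holds because Cohen reals are added cofinally often.

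The same density argument at the $\Sf$-coordinates shows that $\J$ contains every set whose size is less than $\lambda$ and of uncountable cofinality. Since $\non(\J)$ has uncountable cofinality, $\non(\J)\ge\lambda$. Finally, Lemma \ref{cohen}(2) and $\cf\lambda>\omega$ give $\{c_\xi\colon\xi<\lambda\}\notin\J$. So $\hia=\lambda$.
\end{proof}

\subsection*{Adequate sets and $\fb_2$}
We recall two notions from \cite{HMR}. The cardinal $\fb_2$ is the least size of a family of interval partitions of $\omega$ with the following property: for every interval partition $(J_k)$, some member of the family has infinitely many pairs of adjacent intervals in which both intervals include some $J_k$. A set $A\subseteq2^{<\omega}$ is \emph{adequate} if, for every $s$, its \emph{$G_\delta$-closure} $\{x\colon\exists^\infty n\ x\res n\in A\}$ contains $s0^\infty$ or $s1^\infty$. The next argument is a two-dimensional form of the one for Fr\'echet-linked posets in \cite{Me}.

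\begin{prop}\label{btwo}
It is consistent that $\fb_2=\aleph_1<\hia$ and that some set of $\aleph_1$ sequences, none eventually constant, meets the $G_\delta$-closure of every adequate set.
\end{prop}

\begin{proof}
Iterate with finite support for $\omega_2$ steps. Add Cohen reals $c_\xi$ at the steps $\xi<\omega_1$, and afterwards use the poset $\Sf=\Sf_{2^\omega}$ of the current model. As above, $\hia\ge\aleph_2$ in the extension.

A \emph{box} of $\Sf$ is a set $\{(U,\{x_1,\dots,x_k\})\colon x_i\in U_i\}$, where $U$ and $U_i\subseteq U$ are clopen and the $\varphi[U_i]$ are pairwise disjoint. Points of $\Theta$ are now allowed. The boxes of Cohen forcing are the singletons. Each iterand is covered by its countably many boxes.

Every sequence in a box of $\Sf$ has a subsequence whose points $x_i^n$ converge to the points $x_i$ of a condition $q$ in the same box. Any $(U',F')\le q$ is compatible with almost all terms of this subsequence: for large $n$ we have $x_i^n\in U'$, and $x_i^n$ is not the twin of a point of $F'$, because $x_i$ is not. So $q$ forces that infinitely many terms are in the generic filter.

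Call $A\subseteq\omega^2$ \emph{large} if $\{m\colon(n,m)\in A\}$ is infinite for infinitely many $n$. Let $A$ be large and let $(r_a\colon a\in A)$ lie in one box. Apply the previous paragraph to each infinite section, and then to the resulting limits. This gives a condition forcing that $\{a\in A\colon r_a\in\dot G\}$ is large.

\begin{claim}
In the extension, let $K$ be a closed set containing uncountably many $c_\xi$, and let $l\in\omega$. There is $t$ of length greater than $l$, ending in $1$, such that $t0^n1^\infty\in K$ for infinitely many $n$.
\end{claim}

\begin{proof}[Proof of the claim]
Work below a condition forcing the hypothesis. By the $\Delta$-system lemma, find such a $t$, distinct $\xi_a<\omega_1$ $(a\in\omega^2)$, and conditions $p_a\Vdash\dot c_{\xi_a}\in\dot K$ with $p_a(\xi_a)=t$, so that the domains form a $\Delta$-system whose root $R$ contains no $\xi_a$. We may also arrange that, for each $\alpha\in R$, the conditions $p_a\res\alpha$ force $p_a(\alpha)$ into the same box. For $a=(n,m)$, strengthen $p_a(\xi_a)$ to $t0^n1^m$.

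It suffices to find a condition forcing that $A_\alpha=\{a\colon p_a\res\alpha\in\dot G_\alpha\}$ is large for $\alpha=\omega_2$. We proceed along the finite set $R$. To pass from $\alpha\in R$ to $\alpha+1$, use the condition found before the claim. Over an interval $[\alpha,\beta)$ disjoint from $R$, the conditions $p_a\res[\alpha,\beta)$ have disjoint domains. So by density each infinite section of $A_\alpha$ remains infinite in $A_\beta$.
\end{proof}

Given $(J_k)$, let $K_l$ be the set of $x$ with no two adjacent maximal intervals of constancy which begin after $l$ and each include some $J_k$. The second interval is allowed to be infinite. This set is closed, and it omits $t0^n1^\infty$ for all large $n$ when $t$ is as in the claim. Hence some $c_\xi$ is in no $K_l$. The partitions of $\omega$ into the intervals of constancy of the $c_\xi$ therefore witness $\fb_2=\aleph_1$.

Finally, a closed set as in the claim contains both $s0^\infty$ and $s1^\infty$ for some $s=t0^n$. So the complement of the $G_\delta$-closure of an adequate set, being $F_\sigma$, contains only countably many $c_\xi$.
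\end{proof}

\section{Large hereditary algebras.}

Theorem \ref{main4} follows from the three propositions of this section. The first is in the spirit of Rothberger's construction of a $\lambda$-set of size $\fb$ (see \cite{Mi2}). We order $\omega^\omega$ lexicographically and regard this order as a suborder of $\rr$. Topological terms refer to the product topology.

\begin{prop}
There is a one-sided $L\subseteq\omega^\omega$ of size $\hia$.
\end{prop}

\begin{proof}
Enumerate $\qq$ as $(q_k)$. Let $(J_k^i\colon i\in\omega)$ list the nonempty open intervals with rational endpoints, one of which is $q_k$. For $y\in\omega^\omega$ put
\[N(y)=\{x\in\rr\colon x\in J_k^{y(k)}\text{ for only finitely many }k\}.\]
By Lemma \ref{intervals}, $N(y)\in\I_\qq$. By the same lemma, and since intervals can be shrunk, every member of $\I_\qq$ is included in $N(y)$ for continuum many $y$. Fix $\{x_\alpha\colon\alpha<\hia\}\notin\I_\qq$. Choose distinct $y_\alpha$ with $\{x_\beta\colon\beta\le\alpha\}\subseteq N(y_\alpha)$, and let $L=\{y_\alpha\colon\alpha<\hia\}$.

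Every countable $E\subseteq\omega^\omega$ is included in a $G_\delta$ set $G$ with $|G\cap L|<\hia$. Indeed, choose $x_\beta\notin\bigcup_{y\in E}N(y)$ and let $G=\{y\colon x_\beta\notin N(y)\}$. This set contains no $y_\alpha$ with $\alpha\ge\beta$.

Now let $f\colon L\to\rr$ be nondecreasing and put $D=D(f)$. For $d\in D$ let $L_d=\{y\in L\colon f(y)>d\}$. If $L_d\ne\emptyset$, let $b_d$ be the leftmost branch of the tree of initial segments of members of $L_d$. Take $G$ as above containing all the $b_d$. By Corollary \ref{formula}, $f[L\cap G]\in\I_D$. It remains to show that, for closed $F$ disjoint from $G$, the set $f[L\cap F]$ straddles no $d\in D$.

This is clear if $L_d=\emptyset$. Otherwise choose $n$ such that no member of $F$ extends $b_d\res n$, and choose $z\in L_d$ extending $b_d\res n$. If $y\in L$ and $d<f(y)<f(z)$, then $b_d\le y<z$. So $y$ extends $b_d\res n$, and $y\notin F$. Thus $f[L\cap F]$ misses $(d,f(z))$.
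\end{proof}

\begin{prop}\label{luzin}
If $L\subseteq\rr$ meets every nowhere dense set in fewer than $\hia$ points, then $B(L)$ is hereditary.
\end{prop}

\begin{proof}
Let $f\colon L\to\rr$ be monotone. Let $O$ be the union of the interiors of the convex hulls of the sets $f^{-1}(d)$, $d\in D(f)$. Then $f[L\cap O]$ is countable. The boundary of $O$ is nowhere dense, so $f[L\cap\partial O]\in\I_{D(f)}$ by Corollary \ref{formula}. Each of the countably many components $J$ of $\rr\setminus\overline O$ lies entirely on one side of each $f^{-1}(d)$, so $f[L\cap J]$ straddles no point of $D(f)$. Hence $L$ is one-sided.
\end{proof}

In particular, every Luzin set has a hereditary interval algebra. In the Cohen model there is a Luzin set of size $\fc$, while $\hia=\non(\mathcal M)=\aleph_1$.

\medskip

Recall that a set is \emph{perfectly meager} if its intersection with each perfect set $P$ is meager in $P$. A.~W.~Miller \cite{Mi} proved that in the Sacks model, where $\fc=\aleph_2$, all perfectly meager sets have size at most $\aleph_1$. In that model $\non(\mathcal M)=\operatorname{cov}(\mathcal M)=\aleph_1$ (see \cite{Bl}), so also $\hia=\aleph_1$.

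\begin{prop}
In the Sacks model every hereditary interval algebra has size at most $\aleph_1$.
\end{prop}

\begin{proof}
By \cite{BeTo} the algebra is $\sigma$-centered, so we may take it to be $B(L)$ with $L\subseteq\rr$ uncountable. After removing countably many points, $L$ is a dense order without endpoints, and so is isomorphic to a dense subset of $\rr$. Subalgebras of hereditary algebras are hereditary, so we may assume that $L$ is dense in $\rr$ and one-sided.

Let $P$ be compact, perfect and nowhere dense. Let $f$ be the distribution function of an atomless probability measure with support $P$. It is constant on each interval disjoint from $P$, so $D(f\res L)$ is dense in $[0,1]$. Hence $f[L]$ is meager. The continuous map $f$ sends each nonempty relatively open subset of $P$ onto a set with nonempty interior. Therefore $L\cap P$ is meager in $P$.

It follows that $L\cap N$ is perfectly meager for every compact nowhere dense $N$. Indeed, given a perfect $P'$, apply the last paragraph to the closure of the interior of $N\cap P'$ relative to $P'$, if this is nonempty. The rest of $N\cap P'$ is nowhere dense in $P'$. By Miller's theorem, $|L\cap N|\le\aleph_1$. Since $\aleph_1$ such sets $N$ cover $\rr$, we get $|L|\le\aleph_1$.
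\end{proof}

\section{Open problems}

All the models of Theorem \ref{main3} satisfy $\non(\mathcal M)\le\fd$. The opposite inequality is usually forced with a measure algebra. But that makes $\non(\mathcal E)=\aleph_1$, and then $\hia=\fb$ by Theorem \ref{main2}.

\begin{prob}
Is $\fb<\hia<\fd<\non(\mathcal M)$ consistent?
\end{prob}

By Theorem \ref{main4}, ZFC does not provide a hereditary interval algebra of size $\fc$, or one of size $\hia^+$ when $\hia<\fc$. This leaves room for the following.

\begin{prob}
Does ZFC prove that some hereditary interval algebra has size $\non(\mathcal M)$?
\end{prob}

\end{document}
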